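\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{The $q$-Meixner processes as noncommutative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $q$-Meixner Markov process with $|q|<1$ is the classical
version of a noncommutative process with exchangeable, independent increments.
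This process acts on a Fock space twisted by a quantum group $R$-matrix. It
belongs to a $q$-deformation of all centered L\'evy processes with bounded jumps,
and the $q$-Meixner members of this family are exactly those with orthogonal
martingale polynomials.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the $q$-Meixner processes of Bryc and Weso{\l}owski
\cite{BW05}. Throughout, $-1<q<1$, and we write
\[
[n]=1+q+\dots+q^{n-1},\quad [n]!=[1]\cdots[n],\quad
\qb nk=\frac{[n]!}{[k]!\,[n-k]!},\quad (x;q)_n=\prod_{i=0}^{n-1}(1-xq^i),
\]
and $(q)_n=(q;q)_n$. For $\theta\in\RR$ and $\tau\ge0$, the $q$-Meixner process
$(Z_t)_{t\ge0}$ is the Markov process with $Z_0=0$ whose transition probability
$P_{s,t}(x,dy)$ orthogonalizes the monic polynomials $Q_n=Q_n(y|x,s,t)$ given by
\[
yQ_n=Q_{n+1}+(\theta[n]+xq^n)Q_n+[n](t-sq^{n-1}+\tau[n-1])Q_{n-1}.
\]
We will need two facts about it. The law $\pi_t$ of $Z_t$ is the compactly
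supported orthogonality measure of the polynomials $M_n(y;t)=Q_n(y|0,0,t)$, for
which
\begin{equation}\label{M-rec}
yM_n=M_{n+1}+\theta[n]M_n+[n](t+\tau[n-1])M_{n-1}.
\end{equation}
Moreover, by \cite[Proposition 3.3]{BW05},
\begin{equation}\label{M-mart}
\int M_n(y;t)\,P_{s,t}(x,dy)=M_n(x;s),\qquad s<t.
\end{equation}

At $q=1$ these formulas describe the Wiener, Poisson, Pascal, gamma and Meixner
L\'evy processes. For $|q|<1$ the increments of $(Z_t)$ are not independent, yet
the process has the two-sided linear regressions of a L\'evy process, and Bryc and
Weso{\l}owski \cite{BW14} showed that its generator has the form of Kolmogorov's
formula for a L\'evy generator. In three cases this resemblance has an
explanation: $(Z_t)$ has the same time-ordered moments as a process of
noncommuting operators that does have stationary independent increments. For
$\theta=\tau=0$ this is the $q$-Brownian motion of Bo\.zejko, K\"ummerer and
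Speicher \cite{BKS}. For $q=0$ it is a free Meixner L\'evy process
\cite{Biane,Ans03,BB}. For $\tau=0$ it is the $q$-Poisson process of Anshelevich
\cite{Ans01,Ans04a}.

The remaining case $q\ne0$, $\tau>0$ contains the $q$-analogues of the Pascal,
gamma and Meixner processes. Its probabilistic theory has since been developed
much further, see \cite{BW10,WZ}, but as far as we know no operator model has been
found. The natural candidates, the $q$-L\'evy processes of \cite{Ans01,Ans04b},
have the wrong laws; see Remark \ref{R-six}. Anshelevich and M{\l}otkowski
\cite{AM} list the interpretation of the general $q$-Meixner process as a process
with ``$q$-independent increments'' as an open problem. Our aim is to solve it.

\subsection{Noncommutative L\'evy processes}
There is no $q$-convolution under which the law of a sum would be determined by
the laws of the summands \cite{vLM}. We therefore use the notion of independence
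that the $q$-Brownian motion satisfies, known as pyramidal independence
\cite{BS96}.

Let $f\mapsto X(f)$ be a linear map from the real functions in
$L^2\cap L^\infty(\RR_+)$ to the self-adjoint elements of a $C^*$-algebra with a
state $\varphi$. Write $X_t=X(1_{(0,t]})$, and let $\mathcal A(S)$ be the unital
algebra generated by all $X(f)$ with $f$ vanishing outside $S$. We call $X$ a
\emph{noncommutative L\'evy process} if it has the following two properties.
\begin{itemize}
\item[(E)] \emph{Exchangeability.} The moments $\varphi(X(f_1)\cdots X(f_n))$ do
not change when all $f_i$ are composed with the same measure preserving map of
$\RR_+$.
\item[(I)] \emph{Independence.} If $S\cap S'=\emptyset$, then
$\varphi(aba')=\varphi(aa')\varphi(b)$ for all $a,a'\in\mathcal A(S)$ and
$b\in\mathcal A(S')$.
\end{itemize}
For commuting $X(f)$, these conditions say that the increments are stationary and
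independent. Following \cite[Definition 4.1]{BKS}, a process $(Z_t)$ is a
\emph{classical version} of $X$ if
\begin{equation}\label{classical}
\varphi\big(f_1(X_{t_1})\cdots f_n(X_{t_n})\big)
=\EE\big(f_1(Z_{t_1})\cdots f_n(Z_{t_n})\big)
\end{equation}
for all $0<t_1<\dots<t_n$ and all bounded Borel functions $f_1,\dots,f_n$.

We now describe our processes. Let $K$ be a Hilbert space with orthonormal basis
$\eps_1,\eps_2,\dots$. The central object is the operator $T$ on $K\ot K$ given by
\begin{equation}\label{T-def}
T(\eps_k\ot\eps_l)=\sum_{j=0}^{l-1}q^{k(l-j)}(q)_j\,
\omega_{k,j}\,\omega_{l-j,j}\;\eps_{l-j}\ot\eps_{k+j},
\end{equation}
where $\omega_{k,j}=\big(\qb{k+j}{j}\qb{k+j-1}{j}\big)^{1/2}$.
Lemma \ref{L-T} shows that $T$ is self-adjoint, has norm $|q|$, and satisfies the
braid relation
\begin{equation}\label{braid}
T_1T_2T_1=T_2T_1T_2,
\end{equation}
where $T_i$ acts on the tensor factors $i$ and $i+1$.

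Put $H=L^2(\RR_+)\ot K$ and identify $H^{\ot n}$ with
$L^2(\RR_+)^{\ot n}\ot K^{\ot n}$. Let $\sT=\mathrm{flip}\ot T$ on $H\ot H$, and
define operators on $H^{\ot n}$ by
\begin{equation}\label{RG}
\sR_n=1+\sT_1+\sT_1\sT_2+\dots+\sT_1\cdots\sT_{n-1},\qquad
\sG_n=(1\ot\sG_{n-1})\sR_n,
\end{equation}
with $\sR_0=0$ and $\sG_0=1$ on $H^{\ot0}=\CC\Omega$. A theorem of Bo\.zejko and
Speicher \cite[Sections 2--3]{BS94} states that if $\sT$ is self-adjoint,
satisfies the braid relation and has norm less than $1$, then every $\sG_n$ is
self-adjoint and strictly positive. Let $\Gamma$ be the completion of
$\bigoplus_{n\ge0}H^{\ot n}$ for the inner product
$\langle\xi,\eta\rangle_\Gamma=\sum_n\langle\xi_n,\sG_n\eta_n\rangle$, and let
$\varphi(a)=\langle\Omega,a\Omega\rangle_\Gamma$.

For $h\in H$, a bounded operator $A$ on $H$, and $\xi\in H^{\ot n}$, put
\[
a^+(h)\xi=h\ot\xi,\qquad a^0(A)\xi=(A\ot1)\sR_n\xi,\qquad
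a^-(h)\xi=(\langle h|\ot1)\sR_n\xi.
\]
Let $J$ be a bounded Jacobi matrix on $K$, that is, a real symmetric tridiagonal
matrix with nonnegative off-diagonal entries. Denote by $\nu$ its spectral measure
at $\eps_1$. The \emph{process associated with $J$} is
\begin{equation}\label{X-def}
X(f)=a^+(f\ot\eps_1)+a^0(f\ot J)+a^-(f\ot\eps_1),
\end{equation}
where in the middle term $f$ acts by multiplication.

The role of the conditional expectation given the past is played by the operator
$\sE_s$ that multiplies each $L^2(\RR_+)$ factor by $1_{(0,s]}$. It commutes with
all $\sT_i$, so it is an orthogonal projection in $\Gamma$.

Finally, let $J_{\theta,\tau}$ be the Jacobi matrix
\begin{equation}\label{J-def}
J_{\theta,\tau}\eps_k=\sqrt{\tau[k][k+1]}\,\eps_{k+1}+\theta[k]\eps_k
+\sqrt{\tau[k-1][k]}\,\eps_{k-1},
\end{equation}
and let $\nu^{\theta,\tau}$ be its spectral measure at $\eps_1$. This is the value
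at $x=t=0$ of the measure $\nu_{x,t}$ in the generator formula of \cite{BW14}.

The following theorem is the main result of the paper.

\begin{theorem}\label{T-main}
Let $q\in(-1,1)$, $\theta\in\RR$ and $\tau\ge0$, and let $X$ be the process
associated with $J_{\theta,\tau}$.
\begin{enumerate}
\item $X$ is a noncommutative L\'evy process.
\item For $0<s<t$ and every bounded Borel function $f$,
\begin{equation}\label{Markov}
\sE_sf(X_t)\Omega=(P_{s,t}f)(X_s)\Omega,\qquad
\text{where } P_{s,t}f(x)=\int f(y)P_{s,t}(x,dy).
\end{equation}
\item The $q$-Meixner process with parameters $\theta,\tau,q$ is a classical
version of $X$.
\end{enumerate}
\end{theorem}

The twist $T$ does not depend on $J$, so \eqref{X-def} deforms all centered
L\'evy processes with bounded jumps at once. The next result is the analogue of
Meixner's classification for this family.

\begin{theorem}\label{T-char}
Let $X$ be the process associated with a bounded Jacobi matrix $J$, and consider
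the following statements.
\begin{itemize}
\item[(a)] $\nu=\nu^{\theta,\tau}$ for some $\theta\in\RR$ and $\tau\ge0$.
\item[(b)] The monic orthogonal polynomials $p_n(y;t)$ of the law of $X_t$ satisfy
$\sE_sp_n(X_t;t)\Omega=p_n(X_s;s)\Omega$ for all $n$ and all $0<s<t$.
\item[(c)] For every polynomial $p$ and all $0<s<t$ there is a polynomial $r$ such
that $\sE_sp(X_t)\Omega=r(X_s)\Omega$.
\end{itemize}
Then {\rm(a)} and {\rm(b)} are equivalent, and they imply {\rm(c)}. If $0<q<1$,
all three are equivalent.
\end{theorem}

As for the $q$-Poisson process, our state $\varphi$ is in general not a trace, and
\eqref{Markov} is an identity between vectors, not between operators. When
$\theta q\neq0$, no other model can be tracial either.

\begin{theorem}\label{T-trace}
If $\theta q\ne0$, then the $q$-Meixner process is not a classical version of any
process that satisfies {\rm(E)} with respect to a tracial state.
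\end{theorem}

We do not know whether a tracial model exists when $\theta=0$ and $q\tau\ne0$.

\begin{remark}
The sense in which the increments are $q$-independent can be written as a
commutation relation. Put $a_k^\pm(f)=a^\pm(f\ot\eps_k)$. The identity
$\sR_{n+1}=1+\sT_1(1\ot\sR_n)$ gives, on each $H^{\ot n}$,
\[
a_k^-(f)a_l^+(g)=\delta_{kl}\int fg+
q^{kl}\sum_{j\ge0}(q)_j\,\omega_{k,j}\,\omega_{l,j}\;a^+_{l+j}(g)a^-_{k+j}(f).
\]
Think of $\eps_k$ as a bundle of $k$ strands. The term $j=0$ assigns the usual
weight $q$ to each crossing of two strands. The terms $j\ge1$ let two bundles
exchange strands as they cross. Such terms are absent from the models in
\cite{Ans01,Ans04b}.
\end{remark}

\begin{remark}
Several ingredients are known. Formula \eqref{X-def} is the standard Fock space
representation of a L\'evy process. It was used with $q\cdot\mathrm{flip}$ in
place of $T$ in \cite{Ans01}, and for anyon statistics in \cite{BLR}. Up to
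conventions, $T$ is the braiding of the quantum group $U_{\sqrt q}(\mathfrak{sl}_2)$
on the Verma module of lowest weight $2$; compare \cite{JK}. Its choice was
suggested by the relation of the classical Meixner processes to
$\mathfrak{sl}_2$ \cite{AFS}, and by the relation of the Al-Salam--Chihara
polynomials to its quantization \cite{KV}. We prove every property of $T$ that we
use, so no representation theory is needed.
\end{remark}

Part (i) of Theorem \ref{T-main} is a special case of the following result, which
holds for every $J$. We write $m_n=\int y^n\nu(dy)$.

\begin{theorem}\label{T-Levy}
For every bounded Jacobi matrix $J$, the operators \eqref{X-def} are bounded and
self-adjoint, and they form a noncommutative L\'evy process. Their moments are
\begin{equation}\label{moments}
\varphi\big(X(f_1)\cdots X(f_n)\big)
=\sum_\pi w(\pi)\prod_{B\in\pi}\int_0^\infty\prod_{i\in B}f_i(u)\,du.
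\end{equation}
The sum is over the partitions $\pi$ of $\{1,\dots,n\}$ without singletons, and
$w(\pi)$ depends only on $\pi$, $q$ and $J$. If $\pi$ is noncrossing, then
$w(\pi)=\prod_{B\in\pi}m_{|B|-2}$. If $\pi$ is a pair partition with $c$
crossings, then $w(\pi)=q^c$.
\end{theorem}

In particular, as $t\to0$,
\begin{equation}\label{Kolm}
\varphi(X_t^{n+2})=t\,m_n+O(t^2),
\end{equation}
so $\nu$ plays the role of the Kolmogorov measure of $X$.

Theorem \ref{T-Levy} is proved in Section \ref{S-Levy}. In Section \ref{S-main} we
compute the vectors $M_n(X_t;t)\Omega$ explicitly and deduce the rest of Theorem
\ref{T-main}. Section \ref{S-char} contains the proofs of Theorems \ref{T-char}
and \ref{T-trace}.

\subsection{Some special cases}
The previously known models are members or limits of our family.

\begin{corollary}
Let $X$ be the process associated with $J$.
\begin{enumerate}
\item If $q=0$, then $X$ is the free L\'evy process for which $X_t$ has free
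cumulants $0,tm_0,tm_1,\dots$.
\item If $\nu=\delta_\theta$, then $X$ has the moments of the $q$-Brownian motion
when $\theta=0$, and of a centered $q$-Poisson process when $\theta\ne0$.
\item If $J$ is fixed and $q\to1$, then the moments \eqref{moments} converge to
those of the classical L\'evy process with cumulants $0,tm_0,tm_1,\dots$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $q=0$ we have $T=0$, so $\Gamma$ is the full Fock space and only noncrossing
partitions contribute to \eqref{moments}.

If $\nu=\delta_\theta$, then $J\eps_1=\theta\eps_1$. Since
$T(\eps_1\ot\eps_1)=q\,\eps_1\ot\eps_1$, the tensors over $L^2(\RR_+)\ot\eps_1$
span an invariant copy of the $q$-Fock space. On it, \eqref{X-def} is the
definition used in \cite{BKS,Ans01}.

Each $w(\pi)$ is a polynomial in finitely many entries of $T$ and $J$, as the
proof of Theorem \ref{T-Levy} shows. When $q\to1$, the entries of $T$ converge to
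those of the flip, and for the flip $w(\pi)=\prod_Bm_{|B|-2}$ for every $\pi$.
\end{proof}

\begin{remark}\label{R-six}
The simpler twist $q\cdot\mathrm{flip}$ of \cite{Ans01} already fails at the sixth
moment. By \eqref{Kolm}, which holds for that twist as well, the only candidate is
$\nu=\nu^{\theta,\tau}$, for which $m_2=\theta^2+\tau(1+q)$. The fifteen
partitions with block sizes $2$ and $4$ then show that the coefficient of
$\tau t^2$ in the sixth moment is $(1+q)(6+6q+3q^2)$. By \eqref{M-rec}, this
coefficient in $\EE Z_t^6$ is $(1+q)(6+5q+3q^2+q^3)$.
\end{remark}

\subsection{Some additional observations}
The first part of the next proposition carries the generator formula of
\cite{BW14} over to $X$. For the $q$-Brownian motion and for free L\'evy processes
such formulas are in \cite{Ans13}.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item Let $X$ be as in Theorem \ref{T-main}, let $t>0$, and let $f$ be bounded
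with a bounded continuous second derivative. Then, in the norm of $\Gamma$,
\[
\lim_{h\to0^+}h^{-1}\big(\sE_tf(X_{t+h})\Omega-f(X_t)\Omega\big)
=(\mathbb A_tf)(X_t)\Omega,
\]
where $\mathbb A_t$ is the singular integral operator of
\cite[Theorem 1.1]{BW14}.
\item If a centered process $(Z_t)$ with $\EE Z_t^2=t$ is a classical version of a
noncommutative L\'evy process, then $Z_t$ and $Z_t^2-t$ are martingales.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \cite[Theorem 1.1]{BW14}, $h^{-1}(P_{t,t+h}f-f)$ converges to
$\mathbb A_tf$ pointwise and boundedly. Now apply \eqref{Markov}.

(ii) Let $Y=X_t-X_s$ and $a\in\mathcal A((0,s])$. By (E), $\varphi(Y)=0$ and
$\varphi(Y^2)=t-s$. By (I), $\varphi(aX_t)=\varphi(aX_s)$ and
$\varphi(aX_t^2)=\varphi(aX_s^2)+(t-s)\varphi(a)$. Each $Z_t$ is bounded, so it
suffices to take time-ordered monomials for $a$.
\end{proof}

The martingale property of $Z_t^2-t$ is the condition by which \cite{BW05} singles
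out the $q$-Meixner processes among those with linear regressions and quadratic
conditional variances. So Theorem \ref{T-main} cannot be extended to the other
standardized processes of \cite{BW10}.

\section{Proof of Theorem \ref{T-Levy}}\label{S-Levy}

Calculations are easier in the orthogonal basis
$e_k=\sqrt{[k]!\,[k-1]!}\;\eps_k$. We have $e_1=\eps_1$ and
$\|e_{k+j}\|/\|e_k\|=[j]!\,\omega_{k,j}$, so \eqref{T-def} becomes
\begin{equation}\label{T-e}
T(e_k\ot e_l)=\sum_{j=0}^{l-1}c_{k,l,j}\,e_{l-j}\ot e_{k+j},\qquad
c_{k,l,j}=q^{k(l-j)}(q)_j\qb lj\qb{l-1}j.
\end{equation}
We set $c_{k,l,j}=0$ for $j<0$ and for $j\ge l$. Note that
\begin{equation}\label{T-e1}
T(e_k\ot e_1)=q^k\,e_1\ot e_k,
\end{equation}
and that $T$ preserves each of the mutually orthogonal spaces
\[
V_m=\operatorname{span}\{e_k\ot e_l:\ k+l=m\},\qquad \dim V_m=m-1.
\]
On finite linear combinations of basis vectors, define
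\[
Ee_k=e_{k+1},\qquad Qe_k=q^ke_k,\qquad \Delta=1\ot E+E\ot Q.
\]

\begin{lemma}\label{L-Delta}
$T\Delta=\Delta T$.
\end{lemma}

\begin{proof}
Apply both sides to $e_k\ot e_l$ and compare the coefficients of
$e_{l+1-j}\ot e_{k+j}$ for $0\le j\le l$. We have to show that
\[
c_{k,l+1,j}+q^lc_{k+1,l,j-1}=c_{k,l,j-1}+q^{k+j}c_{k,l,j}.
\]
We use $c_{k+1,l,j-1}=q^{l+1-j}c_{k,l,j-1}$ and take out the common factor
\[
q^{k(l+1-j)}\frac{(q)_l(q)_{l-1}}{(q)_j(q)_{l+1-j}(q)_{l-j}}.
\]
What remains is
\[
(1-q^{l+1})(1-q^l)=(1-q^j)(1-q^{2l+1-j})+q^j(1-q^{l+1-j})(1-q^{l-j}),
\]
which is checked by expanding the right hand side.
\end{proof}

\begin{lemma}\label{L-T}
The operator $T$ is self-adjoint, $\|T\|=|q|$, and \eqref{braid} holds.
\end{lemma}

\begin{proof}
By \eqref{T-def}, the only matrix entries of $T$ that can be nonzero are
\[
\langle\eps_m\ot\eps_{k+j},T(\eps_k\ot\eps_{m+j})\rangle
=q^{km}(q)_j\,\omega_{k,j}\,\omega_{m,j},\qquad k,m\ge1,\ j\ge0.
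\]
They are real and symmetric in $k$ and $m$, so $T$ is self-adjoint on each $V_m$.

Next we find the eigenvalues. We may assume $q\ne0$, since otherwise $T=0$. By
\eqref{T-e}, the composition of $T$ with the flip is triangular on $V_m$, with
diagonal entries $q^{k(m-k)}$, $1\le k<m$. Hence
\[
\big|\det T|_{V_m}\big|=|q|^{(m^3-m)/6}.
\]
For $m\ge3$ the map $\Delta:V_{m-1}\to V_m$ is injective, as one sees from the
term with the largest second index. By Lemma \ref{L-Delta}, the eigenvalues of $T$
on $V_m$ are therefore those on $V_{m-1}$ together with one more. The quotient of
the two determinants shows that the new eigenvalue has modulus $|q|^{m(m-1)/2}$.
On $V_2$ the eigenvalue is $q$. Thus $\|T\|=|q|$.

It remains to prove \eqref{braid}. Consider
\[
\Delta_3=1\ot1\ot E+\Delta\ot Q=1\ot\Delta+E\ot Q\ot Q.
\]
Since $T$ commutes with $\Delta$ and with $Q\ot Q$, the first expression shows
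that $T_1$ commutes with $\Delta_3$, and the second shows the same for $T_2$. So
the space of finite linear combinations on which \eqref{braid} holds is invariant
under $\Delta_3$.

For $\xi\in V_m$, formula \eqref{T-e1} gives
$T_1T_2(\xi\ot e_1)=q^me_1\ot\xi$. Therefore
\[
T_1T_2T_1(\xi\ot e_1)=q^me_1\ot T\xi=T_2T_1T_2(\xi\ot e_1).
\]
Since $\xi\ot e_{r+1}=\Delta_3(\xi\ot e_r)-q^r\Delta\xi\ot e_r$, induction on $r$
gives \eqref{braid} on all vectors $\xi\ot e_r$.
\end{proof}

The flip is a self-adjoint unitary solution of the braid relation, so $\sT$ has
the three properties of Lemma \ref{L-T} as well. Thus $\Gamma$ is well defined.

\begin{lemma}\label{L-bounded}
Let $\kappa=1/(1-|q|)$. The operators $a^+(h)$ and $a^-(h)$ are mutually adjoint
in $\Gamma$, with norm at most $\sqrt\kappa\,\|h\|$. If $A=A^*$, then $a^0(A)$ is
self-adjoint in $\Gamma$, with norm at most $\kappa\|A\|$.
\end{lemma}

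\begin{proof}
The identity
$\langle a^+(h)\xi,\eta\rangle_\Gamma=\langle\xi,a^-(h)\eta\rangle_\Gamma$ is
immediate from \eqref{RG}. Since $\sG_n=\sG_n^*=\sR_n^*(1\ot\sG_{n-1})$, for
$\xi,\eta\in H^{\ot n}$ we have
\[
\langle\xi,a^0(A)\eta\rangle_\Gamma
=\langle\sR_n\xi,(A\ot\sG_{n-1})\sR_n\eta\rangle.
\]
So $a^0(A)$ is symmetric, and as a quadratic form it lies between $-\|A\|N$ and
$\|A\|N$, where $N=a^0(1)$.

On $H^{\ot n}$ we have $N=\sR_n$, and the norm of $\sR_n$ for the untwisted inner
product is at most $\kappa$. Let $\xi\in H^{\ot n}$ and $\|\xi\|_\Gamma=1$. By the
symmetry of $N$ and repeated use of the Cauchy--Schwarz inequality,
\[
\|N\xi\|_\Gamma^{2^r}\le\|N^{2^r}\xi\|_\Gamma
\le\|\sG_n\|^{1/2}\kappa^{2^r}\|\xi\|.
\]
Letting $r\to\infty$ gives $\|N\xi\|_\Gamma\le\kappa$, and the bound for $a^0(A)$
follows. The bound for $a^\pm(h)$ then follows from
$a^+(h)a^-(h)=a^0(|h\rangle\langle h|)$.
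\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Levy}]
By Lemma \ref{L-bounded}, each $X(f)$ is bounded and self-adjoint.

Apply $X(f_n),\dots,X(f_1)$ successively to $\Omega$. Expand each $X(f_i)$ into
its three summands, and each $\sR_m$ into its monomials $\sT_1\cdots\sT_{r-1}$.
Since $\sT=\mathrm{flip}\ot T$, every resulting term is a product of a part
computed in tensor powers of $L^2(\RR_+)$ and a part computed in tensor powers of
$K$.

The first part is a list of functions. The operator $a^+$ puts $f_i$ at the front
of the list. The monomial $\sT_1\cdots\sT_{r-1}$ moves the $r$-th function to the
front and keeps the order of the others. After that, $a^0$ multiplies the front
function by $f_i$, while $a^-$ multiplies it by $f_i$, integrates it, and removes
it from the list.

Only terms that end with an empty list contribute to the moment. For such a term,
put two indices in the same block if their functions end up in the same integral.
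This gives a partition $\pi$ without singletons. Each such partition arises from
exactly one term: the largest element of a block uses $a^+$, the smallest uses
$a^-$, the others use $a^0$, and $r$ is the current position of the block in the
list. This proves \eqref{moments}, with $w(\pi)$ equal to the part computed in
tensor powers of $K$.

If $\pi$ is noncrossing, then $r=1$ at every step. So $T$ is never applied, and a
block $B$ contributes $\langle e_1,J^{|B|-2}e_1\rangle=m_{|B|-2}$. If $\pi$ is a
pair partition, then only tensor powers of $e_1$ occur. In this case $T$ is
applied once for every crossing, and by \eqref{T-e1} each application gives a
factor $q$.

Property (E) is clear from \eqref{moments}. To prove (I), we may assume that $a$,
$b$ and $a'$ are monomials. A block that meets both $b$ and one of $a,a'$ has
integral zero. So only partitions $\pi=\pi_1\cup\pi_2$ contribute, where $\pi_1$
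partitions the letters of $aa'$ and $\pi_2$ partitions the letters of $b$. While
the letters of $b$ are applied, the tensor factors that they create stand in front
of all others. Only these factors are acted upon, and all of them are removed
before the letters of $a$ are applied. Hence $w(\pi)=w(\pi_1)w(\pi_2)$, and
summation over $\pi_1$ and $\pi_2$ gives (I).
\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{S-main}

We first remove the time variable. Let
$\mathcal T=\CC\Omega\oplus K\oplus K^{\ot2}\oplus\cdots$ be the algebraic direct
sum, and write $w^{(m)}$ for the component of $w\in\mathcal T$ of degree $m$, that
is, its component in $K^{\ot m}$. Define $R_m$ and $G_m$ on $K^{\ot m}$ by
\eqref{RG} with $T$ in place of $\sT$, and put $R=\bigoplus_mR_m$. For $t>0$ let
\[
w[t]=\sum_m1_{(0,t]}^{\ot m}\ot w^{(m)}\in\Gamma.
\]
The flips act trivially on $1_{(0,t]}^{\ot m}$. Therefore
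\begin{equation}\label{ip}
\langle v[t],w[t]\rangle_\Gamma=\sum_mt^m\langle v^{(m)},G_mw^{(m)}\rangle,
\end{equation}
and for $0<s<t$,
\begin{equation}\label{reduce}
\sE_sw[t]=w[s],\qquad X_t\,w[t]=\big((L+tD)w\big)[t],
\end{equation}
where
\[
Lw=e_1\ot w+(J\ot1)Rw,\qquad Dw=(\langle e_1|\ot1)Rw.
\]
The map $w\mapsto w[t]$ is injective, because the operators $\sG_m$ are strictly
positive.

By \eqref{reduce}, $w[t]$ is a martingale whenever $w$ does not depend on $t$. So
we will look for elements $W_n\in\mathcal T$, independent of $t$, with
$M_n(X_t;t)\Omega=W_n[t]$. They exist because of the following property of $T$.

\begin{lemma}\label{L-key}
For $m\ge2$,
\begin{equation}\label{key}
T\sum_{k+l=m}\qb{m-1}{l}e_k\ot e_l=\sum_{a+b=m}q^a\qb{m-1}{a}e_a\ot e_b,
\end{equation}
where all indices are at least $1$.
\end{lemma}

\begin{proof}
By \eqref{T-e}, the coefficient of $e_a\ot e_b$ on the left is
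\[
\sum_{j=0}^{b-1}\qb{m-1}{a+j}q^{(b-j)a}(q)_j\qb{a+j}{j}\qb{a+j-1}{j}.
\]
We have $\qb{m-1}{a+j}\qb{a+j}{j}=\qb{m-1}{a}\qb{b-1}{j}$ and
$(q)_j\qb{a+j-1}{j}=(q^a;q)_j$. So this coefficient equals
$q^a\qb{m-1}{a}S_{b-1}(q^a)$, where
\[
S_N(x)=\sum_{j=0}^N\qb Njx^{N-j}(x;q)_j.
\]
The Pascal rule $\qb{N+1}{j}=q^j\qb Nj+\qb N{j-1}$ gives
\[
S_{N+1}(x)=\sum_{j=0}^N\qb Njx^{N-j}(x;q)_j\big(q^jx+(1-q^jx)\big)=S_N(x).
\]
Thus $S_N=S_0=1$.
\end{proof}

Put $\hat e_k=\tau^{(k-1)/2}e_k$; for $\tau=0$ this means that $\hat e_1=e_1$ and
$\hat e_k=0$ for $k\ge2$. Identity \eqref{key} remains true with $\hat e$ in place
of $e$, as both sides are multiplied by $\tau^{(m-2)/2}$. Formula \eqref{J-def}
gives
\begin{equation}\label{J-e}
J_{\theta,\tau}\hat e_k=\hat e_{k+1}+\theta[k]\hat e_k+\tau[k][k-1]\hat e_{k-1}.
\end{equation}
Define $W_0=\Omega$ and
\begin{equation}\label{W-def}
W_n=\sum_{k=1}^n\qb{n-1}{k-1}\hat e_k\ot W_{n-k},\qquad n\ge1,
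\end{equation}
with the convention $\xi\ot\Omega=\xi$. This is a $q$-analogue of the recursion
for the Bell polynomials, in noncommuting variables.

\begin{lemma}\label{L-RW}
For $n\ge0$,
\begin{equation}\label{RW}
RW_n=\sum_{k=1}^n\qb nk\hat e_k\ot W_{n-k}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ both sides vanish. On tensors of positive
degree we have $R=1+T_1(1\ot R)$. So for $n\ge1$, formula \eqref{W-def} and the
inductive hypothesis give
\[
RW_n=W_n+\sum_{\substack{k,l\ge1\\k+l\le n}}\qb{n-1}{k-1}\qb{n-k}{l}\,
T(\hat e_k\ot\hat e_l)\ot W_{n-k-l}.
\]
With $m=k+l$, the product of the two binomial coefficients equals
$\qb{n-1}{m-1}\qb{m-1}{l}$. By Lemma \ref{L-key}, the sum is therefore
\[
\sum_{\substack{a,b\ge1\\a+b\le n}}q^a\qb{n-1}{a+b-1}\qb{a+b-1}{a}\,
\hat e_a\ot\hat e_b\ot W_{n-a-b}.
\]
Here the product of the binomial coefficients equals $\qb{n-1}{a}\qb{n-a-1}{b-1}$,
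so \eqref{W-def} evaluates the sum over $b$. We obtain
\[
RW_n=W_n+\sum_{a=1}^{n-1}q^a\qb{n-1}{a}\hat e_a\ot W_{n-a}.
\]
Now \eqref{RW} follows from \eqref{W-def} and the Pascal rule.
\end{proof}

\begin{lemma}\label{L-rec}
We have $DW_n=[n]W_{n-1}$. If $J=J_{\theta,\tau}$, then
\begin{equation}\label{LW}
LW_n=W_{n+1}+\theta[n]W_n+\tau[n][n-1]W_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first formula is the term $k=1$ of \eqref{RW}. By \eqref{RW} and \eqref{J-e},
$LW_n$ is the sum of the three expressions
\[
\sum_{k=0}^n\qb nk\hat e_{k+1}\ot W_{n-k},\quad
\theta\sum_{k=1}^n[k]\qb nk\hat e_k\ot W_{n-k},\quad
\tau\sum_{k=2}^n[k][k-1]\qb nk\hat e_{k-1}\ot W_{n-k}.
\]
We have $[k]\qb nk=[n]\qb{n-1}{k-1}$ and
$[k][k-1]\qb nk=[n][n-1]\qb{n-2}{k-2}$. So by \eqref{W-def} these expressions are
the three terms on the right of \eqref{LW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
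Part (i) is contained in Theorem \ref{T-Levy}. By \eqref{reduce} and Lemma
\ref{L-rec}, the vectors $W_n[t]$ satisfy recurrence \eqref{M-rec}, with $X_t$ in
place of multiplication by $y$. Hence
\begin{equation}\label{MW}
M_n(X_t;t)\Omega=W_n[t],\qquad \sE_sM_n(X_t;t)\Omega=M_n(X_s;s)\Omega.
\end{equation}
For $n\ge1$ the vector $W_n[t]$ is orthogonal to $\Omega$, so
$\varphi(M_n(X_t;t))=0$. Thus the law of $X_t$ has the same moments as $\pi_t$.
Both measures have compact support, so they are equal.

By \eqref{M-mart} and \eqref{MW}, identity \eqref{Markov} holds for polynomials.
The map $f\mapsto f(X_t)\Omega$ is an isometry from $L^2(\pi_t)$ into $\Gamma$,
and $P_{s,t}$ is a contraction from $L^2(\pi_t)$ to $L^2(\pi_s)$. As polynomials
are dense in $L^2(\pi_t)$, this proves (ii).

For $r\le s$, the self-adjoint operator $X_r$ leaves the range of $\sE_s$
invariant, so every bounded Borel function of $X_r$ commutes with $\sE_s$. Take
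$s=t_{n-1}$. Since $\sE_s\Omega=\Omega$, the left hand side of \eqref{classical}
equals
\[
\big\langle\Omega,f_1(X_{t_1})\cdots f_{n-1}(X_s)\,
\sE_sf_n(X_{t_n})\Omega\big\rangle_\Gamma .
\]
By (ii), this is the time-ordered moment of the $n-1$ functions
$f_1,\dots,f_{n-2}$ and $f_{n-1}P_{s,t_n}f_n$. The Markov property reduces the
right hand side of \eqref{classical} in the same way, and (iii) follows by
induction on $n$.
\end{proof}

\section{Proof of Theorem \ref{T-char} and Theorem \ref{T-trace}}\label{S-char}

Let $J$ be any bounded Jacobi matrix. There are unique $\theta\in\RR$ and
$\tau\ge0$ such that $Je_1=\theta e_1+\sqrt\tau e_2$. We will compare $J$ with
$J'=J_{\theta,\tau}$, which satisfies $J'e_1=Je_1$. By \eqref{T-e1},
\begin{equation}\label{e1n}
Re_1^{\ot n}=[n]e_1^{\ot n},\qquad G_ne_1^{\ot n}=[n]!\,e_1^{\ot n}.
\end{equation}
Also, $(L+tD)^n\Omega$ equals $e_1^{\ot n}$ plus terms of lower degree. In
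particular, the law of $X_t$ has infinite support, and the polynomials $p_n(y;t)$
are well defined.

\begin{lemma}\label{L-b}
Statement {\rm(b)} of Theorem \ref{T-char} implies $\nu=\nu^{\theta,\tau}$.
\end{lemma}

\begin{proof}
By \eqref{reduce} and (b), we have $p_n(X_t;t)\Omega=U_n[t]$, where
$U_n\in\mathcal T$ does not depend on $t$ and equals $e_1^{\ot n}$ plus terms of
lower degree. For $m<n$, the polynomial
$t\mapsto\langle U_m[t],U_n[t]\rangle_\Gamma$ vanishes. Taking the coefficient of
$t^m$ in \eqref{ip} and using \eqref{e1n}, we get
\begin{equation}\label{perp}
\langle e_1^{\ot m},U_n^{(m)}\rangle=0,\qquad m<n.
\end{equation}
The three-term recurrence for $p_n$ takes the form
\begin{equation}\label{U-rec}
(L+tD)U_n=U_{n+1}+b_n(t)U_n+c_n(t)U_{n-1},
\end{equation}
with $b_0(t)=0$ and $c_1(t)=t$. For $n\ge1$, its component of degree $n$ is
\[
e_1\ot U_n^{(n-1)}+[n]\,Je_1\ot e_1^{\ot(n-1)}=U_{n+1}^{(n)}+b_n(t)e_1^{\ot n}.
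\]
Pairing with $e_1^{\ot n}$ and using \eqref{perp} gives $b_n(t)=\theta[n]$. The
same equation then determines the tensors $U_{n+1}^{(n)}$ recursively from
$U_1^{(0)}=0$, and it shows that they depend on $J$ only through $Je_1$. Next,
pair the component of degree $n-1$ of \eqref{U-rec} with $e_1^{\ot(n-1)}$. By
\eqref{perp},
\[
c_n(t)=[n]t+\big\langle Je_1\ot e_1^{\ot(n-2)},RU_n^{(n-1)}\big\rangle,
\qquad n\ge2.
\]

Thus, under (b), the law of $X_t$ depends on $J$ only through $Je_1$. By
\eqref{MW}, the matrix $J'$ also satisfies (b). So the processes associated with
$J$ and $J'$ have the same one-dimensional laws, and \eqref{Kolm} gives
$\nu=\nu^{\theta,\tau}$.
\end{proof}

\begin{lemma}\label{L-c}
If $0<q<1$, then statement {\rm(c)} of Theorem \ref{T-char} implies
$\nu=\nu^{\theta,\tau}$.
\end{lemma}

\begin{proof}
If $\tau=0$, then $\nu=\delta_\theta=\nu^{\theta,0}$. So assume that $\tau>0$.

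Let $\cW_t$ be the span of the vectors $(L+tD)^n\Omega$, $n\ge0$. Its elements of
degree at most $n$ form a space of dimension $n+1$. By \eqref{reduce}, statement
(c) says that $\cW_t\subset\cW_s$ for $s<t$. Comparing dimensions, we see that
$\cW_t=\cW$ does not depend on $t$. Hence $\cW$ is invariant under both $L$ and
$D$. Its elements of degree at most $1$ are the linear combinations of $\Omega$
and $e_1$.

Suppose that $J\ne J'$, and let $k\ge2$ be the smallest index with
$\zeta:=(J-J')\hat e_k\ne0$. Since $J-J'$ is symmetric and tridiagonal and
annihilates $e_{k-1}$, the vector $\zeta$ is a linear combination of $e_k$ and
$e_{k+1}$. Let $L'$ be the operator $L$ for $J'$. By \eqref{RW}, we have
$(L-L')W_n=0$ for $n<k$, and
\[
(L-L')W_k=\zeta,\qquad (L-L')W_{k+1}=[k+1]\,\zeta\ot e_1+(J-J')\hat e_{k+1}.
\]
Together with \eqref{LW} for $L'$, this shows that $\cW$ contains
$W_0,\dots,W_k$ and $W_{k+1}+\zeta$. Apply $L$ to the last of these vectors and
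subtract multiples of $W_{k+1}+\zeta$ and $W_k$. Since
$L\zeta=e_1\ot\zeta+J\zeta$, we find that
\[
W_{k+2}+[k+1]\,\zeta\ot e_1+e_1\ot\zeta+\xi\in\cW
\]
for some $\xi\in K$. Now apply $D$, and subtract $[k+2](W_{k+1}+\zeta)$ and a
multiple of $\Omega$. By Lemma \ref{L-rec}, we get
\begin{equation}\label{zeta}
D\big([k+1]\,\zeta\ot e_1+e_1\ot\zeta\big)-[k+2]\,\zeta\in\cW\cap K=\CC e_1.
\end{equation}

For $l\ge2$, formula \eqref{T-e} gives
\[
D(e_l\ot e_1)=q^le_l,\qquad D(e_1\ot e_l)=\Big(1+\frac{q\,(q)_l}{1-q}\Big)e_l.
\]
So the vector in \eqref{zeta} is obtained from $\zeta$ by multiplying the
coefficient of $e_l$ by
\[
\frac q{1-q}\Big((q)_l-(1-q^{l-1})(1-q^{k+1})\Big),\qquad l=k,\,k+1.
\]
Both numbers are negative. Indeed, since $0<q<1$ and $k\ge2$,
\[
(q)_k\le(1-q^{k-1})(1-q^k)<(1-q^{k-1})(1-q^{k+1}),\qquad
(q)_{k+1}<(1-q^k)(1-q^{k+1}).
\]
Thus \eqref{zeta} forces $\zeta=0$, a contradiction.
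\end{proof}

\begin{proof}[Proof of Theorem \ref{T-char}]
Assume (a). If $\tau>0$, then $\nu$ has infinite support and determines its Jacobi
matrix, so $J=J_{\theta,\tau}$. If $\tau=0$, then $Je_1=\theta e_1$. In both cases
$J$ satisfies \eqref{J-e}, which is all that the proof of \eqref{MW} requires of
it. This gives (b). Clearly (b) implies (c). The remaining implications are Lemmas
\ref{L-b} and \ref{L-c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-trace}]
Suppose that $\varphi$ is a trace and that (E) and \eqref{classical} hold. All
variables are bounded, so \eqref{classical} applies to polynomials. Put $A=X_1$
and $B=X_2-X_1$. By (E), moments do not change when $A$ and $B$ are interchanged.
Let
\[
a=\varphi(A^5),\quad b=\varphi(A^4B),\quad c=\varphi(A^3B^2),\quad
d=\varphi(A^2BAB).
\]
Expanding the powers of $X_2=A+B$, and using this symmetry and the trace property,
we get
\begin{align*}
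\varphi(X_1^4X_2)&=a+b, & \varphi(X_1^3X_2^2)&=a+2b+c,\\
\varphi(X_1^2X_2^3)&=a+3b+3c+d, & \varphi(X_2^5)&=2a+10(b+c+d).
\end{align*}
On the other hand, \eqref{M-rec} and \eqref{M-mart} give $\EE Z_1^2=1$,
$\EE Z_1^3=\theta$, and
\[
\EE(Z_2|Z_1)=Z_1,\quad \EE(Z_2^2|Z_1)=Z_1^2+1,\quad
\EE(Z_2^3|Z_1)=Z_1^3+(2+q)Z_1+\theta.
\]
So the first three equations yield $b=0$, $c=\theta$ and $d=q\theta$. The fourth
becomes
\[
\EE Z_2^5-2\,\EE Z_1^5=10\,\theta(1+q).
\]
But \eqref{M-rec} also gives
\[
\EE Z_t^5=\theta t\big(\theta^2+2t+(1+q)(3+q)(t+\tau)\big),
\]
so that $\EE Z_2^5-2\,\EE Z_1^5=2\theta(5+4q+q^2)$. Comparing the two values, we
obtain $\theta q(1-q)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} L. Accardi, U. Franz and M. Skeide, Renormalized squares of white
noise and other non-Gaussian noises as L\'evy processes on real Lie algebras,
\emph{Comm. Math. Phys.} 228 (2002), 123--150.

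\bibitem{Ans01} M. Anshelevich, Partition-dependent stochastic measures and
$q$-deformed cumulants, \emph{Doc. Math.} 6 (2001), 343--384.

\bibitem{Ans03} M. Anshelevich, Free martingale polynomials,
\emph{J. Funct. Anal.} 201 (2003), 228--261.

\bibitem{Ans04a} M. Anshelevich, Appell polynomials and their relatives,
\emph{Int. Math. Res. Not.} 2004, no. 65, 3469--3531.

\bibitem{Ans04b} M. Anshelevich, $q$-L\'evy processes,
\emph{J. Reine Angew. Math.} 576 (2004), 181--207.

\bibitem{Ans13} M. Anshelevich, Generators of some non-commutative stochastic
processes, \emph{Probab. Theory Related Fields} 157 (2013), 777--815.

\bibitem{AM} M. Anshelevich and W. M{\l}otkowski, The free Meixner class for pairs
of measures, arXiv:1003.4025.

\bibitem{Biane} P. Biane, Processes with free increments, \emph{Math. Z.} 227
(1998), 143--174.

\bibitem{BB} M. Bo\.zejko and W. Bryc, On a class of free L\'evy laws related to a
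regression problem, \emph{J. Funct. Anal.} 236 (2006), 59--77.

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, $q$-Gaussian processes:
non-commutative and classical aspects, \emph{Comm. Math. Phys.} 185 (1997),
129--154.

\bibitem{BLR} M. Bo\.zejko, E. Lytvynov and I. Rodionova, An extended anyon Fock
space and noncommutative Meixner-type orthogonal polynomials in infinite
dimensions, \emph{Russian Math. Surveys} 70 (2015), 857--899.

\bibitem{BS94} M. Bo\.zejko and R. Speicher, Completely positive maps on Coxeter
groups, deformed commutation relations, and operator spaces, \emph{Math. Ann.} 300
(1994), 97--120.

\bibitem{BS96} M. Bo\.zejko and R. Speicher, Interpolations between bosonic and
fermionic relations given by generalized Brownian motions, \emph{Math. Z.} 222
(1996), 135--160.

\bibitem{BW05} W. Bryc and J. Weso{\l}owski, Conditional moments of $q$-Meixner
processes, \emph{Probab. Theory Related Fields} 131 (2005), 415--441.

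\bibitem{BW10} W. Bryc and J. Weso{\l}owski, Askey--Wilson polynomials, quadratic
harnesses and martingales, \emph{Ann. Probab.} 38 (2010), 1221--1262.

\bibitem{BW14} W. Bryc and J. Weso{\l}owski, Infinitesimal generators of
$q$-Meixner processes, \emph{Stochastic Process. Appl.} 124 (2014), 915--926;
arXiv:1309.3528.

\bibitem{JK} C. Jackson and T. Kerler, The Lawrence--Krammer--Bigelow
representations of the braid groups via $U_q(\mathfrak{sl}_2)$, \emph{Adv. Math.}
228 (2011), 1689--1717.

\bibitem{KV} H. T. Koelink and J. Van der Jeugt, Convolutions for orthogonal
polynomials from Lie and quantum algebra representations,
\emph{SIAM J. Math. Anal.} 29 (1998), 794--822.

\bibitem{vLM} H. van Leeuwen and H. Maassen, An obstruction for $q$-deformation of
the convolution product, \emph{J. Phys. A} 29 (1996), 4741--4748.

\bibitem{WZ} J. Weso{\l}owski and A. Zi\c{e}ba, Infinitesimal generators for a
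family of polynomial processes -- an algebraic approach,
\emph{Probab. Math. Statist.} 44 (2024), 51--85.

\end{thebibliography}

\end{document}
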